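\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PMC}{\textsc{Perfect Matching Cut}}
\newcommand{\sPMC}{\textsc{PMC}}
\newcommand{\NAE}{\textsc{Monotone Not-All-Equal 3-SAT}}
\tikzset{v/.style={circle,fill,inner sep=1.3pt}}

\title{A short proof that Perfect Matching Cut\\ is hard in Barnette graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\PMC{} asks whether the vertices of a graph can be split into two sides so that each vertex has exactly one neighbor on the other side.
Bonnet, Chakraborty, and Duron [TCS '24] proved this problem NP-complete in \emph{Barnette graphs}, that is, 3-connected cubic bipartite planar graphs.
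Their variable, crossing, and clause gadgets have 36, 16, and 112 vertices.
We give a short, self-contained proof with no variable gadget, a single 4-cycle per crossing, and a 16-vertex clause gadget.
The constructed graph is a rectangle cut into bricks, which makes it 3-connected regardless of the structure of the input formula.
\end{abstract}

\section{Introduction}

A perfect matching can be found in polynomial time whenever one exists.
Things change if the matching must also be the set of all edges between the two sides of a vertex bipartition.
Deciding if there is such a matching is the \PMC{} problem (\sPMC{} for short), shown NP-complete by Heggernes and Telle~\cite{HT}.

Le and Telle~\cite{LT} extended the hardness to subcubic bipartite graphs of large girth.
On cubic graphs, the problem has also been studied in the language of graph covers.
In that setting, B\'ilka, Jir\'asek, Klav\'ik, Tancer, and Volec~\cite{Bilka} proved it NP-complete in cubic planar graphs, using gadgets that rely on triangles, and Bok, Fiala, Hlin\v{e}n\'y, Jedli\v{c}kov\'a, and Kratochv\'il~\cite{Bok} did so in cubic bipartite graphs.
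A sibling problem, \textsc{2-Colorable Perfect Matching}, requires each vertex to have exactly one neighbor on its \emph{own} side.
It is NP-complete in cubic planar graphs~\cite{EHN}, even 2-connected ones~\cite{DKP}.

Bonnet, Chakraborty, and Duron showed that \sPMC{} stays hard when the graph is at once cubic, bipartite, planar, and 3-connected.
Such graphs are called \emph{Barnette}.
The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[\cite{BCD}]\label{thm:hard}
\PMC{} is NP-complete when restricted to 3-connected cubic bipartite planar graphs.
\end{theorem}

The proof in~\cite{BCD} is the only earlier one that we know of.
Like ours, it starts from \NAE.
The two reductions compare as follows.

\begin{center}
\begin{tabular}{lll}
 & in \cite{BCD} & here\\ \hline
variable gadget & 36 vertices & none\\
crossing gadget & 16 vertices & 4 vertices\\
clause gadget & 112 vertices & 16 vertices\\
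occurrences of each variable & exactly four & unrestricted\\
incidence graph of the formula & no variable is a cutvertex & unrestricted
\end{tabular}
\end{center}

\textbf{Size of the reduction.}
Our graph has size quadratic in the number of variables and clauses, as in~\cite{BCD}.
So the simplification loses nothing in the running-time lower bound that is derived there from the Exponential-Time Hypothesis.

\medskip

\textbf{Outline of the proof.}
We draw one horizontal line per literal, and join the lines of $x$ and $\neg x$ at both ends.
Each line carries a truth value from left to right.
Two consecutive rungs between neighboring lines form a 4-cycle, which exchanges the values of these lines.
We can thus route any four literals to the top four lines.
There, a pattern of eight rungs checks a constraint of the form ``exactly two out of four are true,'' and then \emph{hands the four values back} for later clauses to use.
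Values never have to be copied, which is why there is no variable gadget.

Several ingredients come from earlier work.
Lemmas~\ref{lem:parity} and~\ref{lem:square} appear in~\cite{BCD}, and we include their short proofs.
The idea of crossing two wires with a 4-cycle is also from~\cite{BCD}, and is used in~\cite{DKP} as well.
Two-out-of-four constraints were used for this problem by B\'ilka et al.~\cite{Bilka}, and the clause gadgets of~\cite{Bilka,LT,BCD} have three states, as ours does.
The layout is the classical wiring diagram of a sequence of adjacent transpositions, with its ends joined as in the plat closure of a braid.

What we add is the clause gadget, and the observation that this layout removes two difficulties.
First, a wire changes sides whenever it goes through a 4-cycle, which led the authors of~\cite{BCD} to double all their wires.
In our layout the wire moves to a neighboring line at the same moment, so it is enough to read the sides in opposite ways on odd and even lines.
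Second, all our bounded faces are rectangles, and 3-connectivity follows from their convexity.

\section{Preliminaries}

A \emph{cut} of a graph $G$ is a map $s\colon V(G)\to\{0,1\}$, and $s(v)$ is the \emph{side} of $v$.
Its \emph{cutset} consists of the edges whose ends have different sides.
A cutset that covers every vertex exactly once is a \emph{perfect matching cut}.
An edge is \emph{outgoing} from a subgraph if exactly one of its ends lies in that subgraph.
We identify false with $0$ and true with $1$.

An instance of \NAE{} is a nonempty list of clauses, each made of three distinct variables.
It is \emph{satisfiable} if some truth assignment gives every clause both a true and a false variable.
Deciding this is NP-complete~\cite{Lovasz,Schaefer}; see also~\cite{DD}.

We use two textbook facts.
The minimal disconnecting edge sets of a connected plane multigraph correspond to the cycles of its dual~\cite[Section~4.6]{Diestel}.
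A 3-edge-connected cubic graph is 3-connected~\cite[Section~4.1]{West}.

\section{Proof of Theorem~\ref{thm:hard}}

The problem is in NP, with the cut as a certificate.
The hardness proof rests on two elementary lemmas.

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:parity}
A cutset and a cycle share an even number of edges.
\end{lemma}
\begin{proof}
A walk around the cycle ends on the side where it started.
\end{proof}

\begin{lemma}\label{lem:square}
Let $Q$ be an induced 4-cycle of a cubic graph, and let $M$ be a perfect matching cut.
Either $M$ contains all four outgoing edges of $Q$, or it contains none of them and contains two opposite edges of $Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}, the matching $M$ has zero or two edges in $Q$.
If zero, each vertex of $Q$ is covered by its outgoing edge.
If two, these edges are opposite and already cover $V(Q)$.
\end{proof}

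\subsection{Reduction}

Let $I$ be an instance of \NAE.
Extend each clause with a fresh fourth variable of its own, and let $x_1,\dots,x_n$ be all the variables, old and new.
Note that $n\geqslant 4$.
Call an assignment \emph{balanced} if every extended clause has exactly two true variables.
Three bits can be completed to four bits with exactly two ones if and only if they are not all equal.
Hence $I$ is satisfiable if and only if there is a balanced assignment.

The vertices of our graph $G(I)$ lie on $2n$ horizontal \emph{lines}, numbered from top to bottom.
Consecutive vertices on a line are joined by a \emph{horizontal edge}.
A \emph{rung} is a vertical edge between two neighboring lines.
There are two kinds of gadgets, drawn in Figure~\ref{fig:gadgets}.

\begin{itemize}
\item The \emph{crossing gadget} $X_j$ is a 4-cycle made of two rungs between lines $j$ and $j+1$ and two horizontal edges.
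\item The \emph{clause gadget} $K$ consists of the horizontal paths
\[ a_1a_6,\qquad b_1b_2b_3b_4b_5b_6,\qquad c_1c_2c_3c_4c_5c_6,\qquad d_1d_6 \]
on lines $1,2,3,4$, respectively, and of the eight rungs
\[ a_1b_1,\ c_1d_1,\qquad b_2c_2,\ b_3c_3,\ b_4c_4,\ b_5c_5,\qquad a_6b_6,\ c_6d_6. \]
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=-0.85cm,font=\small]
\begin{scope}[xshift=-5.3cm]
  \draw[dashed] (0,2)--(1,2) (2,2)--(3,2) (0,3)--(1,3) (2,3)--(3,3);
  \draw[thick] (1,2) rectangle (2,3);
  \foreach \x in {1,2}{\foreach \y in {2,3}{\node[v] at (\x,\y) {};}}
  \node[left] at (0,2) {$j$};
  \node[left] at (0,3) {$j+1$};
\end{scope}
\foreach \y in {1,...,4}{
  \draw[dashed] (0,\y)--(1,\y) (6,\y)--(7,\y);
  \draw[thick] (1,\y)--(6,\y);
  \node[left] at (0,\y) {$\y$};}
\foreach \x in {1,6}{
  \draw[thick] (\x,1)--(\x,2) (\x,3)--(\x,4);
  \node[v] at (\x,1) {}; \node[above right] at (\x,1) {$a_{\x}$};
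  \node[v] at (\x,4) {}; \node[above right] at (\x,4) {$d_{\x}$};}
\foreach \x in {2,...,5}{\draw[thick] (\x,2)--(\x,3);}
\foreach \x in {1,...,6}{
  \node[v] at (\x,2) {}; \node[above right] at (\x,2) {$b_{\x}$};
  \node[v] at (\x,3) {}; \node[above right] at (\x,3) {$c_{\x}$};}
\end{tikzpicture}
\caption{The gadgets $X_j$ (left) and $K$ (right). Outgoing edges are dashed.}
\label{fig:gadgets}
\end{figure}

We place gadgets one after the other, from left to right, while keeping the lines \emph{labeled} by the $2n$ literals.
Initially, line $2i-1$ has label $x_i$ and line $2i$ has label $\neg x_i$.
Placing $X_j$ exchanges the labels of lines $j$ and $j+1$.
Placing $K$ exchanges the labels of lines 1 and 2, and those of lines 3 and 4.
The construction has five steps; see Figure~\ref{fig:wall}.

\begin{enumerate}
\item Place $X_2,X_4,\dots,X_{2n-2}$.
\item Place $X_1,X_3,\dots,X_{2n-1}$.
\item For each extended clause $(x_p,x_q,x_r,x_t)$ in turn, use crossing gadgets to bring the labels $\neg x_p,\,x_q,\,x_r,\,\neg x_t$ to lines $1,2,3,4$, respectively, and then place a copy of $K$.
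\item Use crossing gadgets to restore the labeling reached at the end of Step~1.
\item Place $X_2,X_4,\dots,X_{2n-2}$. This restores the initial labeling.
\end{enumerate}

Finally, for each $1\leqslant i\leqslant n$, join the leftmost vertices of lines $2i-1$ and $2i$ by an edge, the $i$th \emph{left cap}, and join their rightmost vertices by the $i$th \emph{right cap}.
There are at most $n$ clauses, each needing fewer than $8n$ crossing gadgets, and Step~4 needs at most $\binom{2n}{2}$.
So $G(I)$ has $O(n^2)$ vertices and is built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=-0.55cm,font=\small]
\foreach \y in {1,...,8}{
  \draw (0,\y)--(3.5,\y) (4.5,\y)--(10.5,\y) (11.5,\y)--(13,\y);
  \draw[dotted] (3.5,\y)--(4.5,\y) (10.5,\y)--(11.5,\y);}
\foreach \x/\y in {0/2,0/4,0/6,2/1,2/3,2/5,2/7,12/2,12/4,12/6}{
  \draw[fill=gray!25] (\x,\y) rectangle ++(1,1);}
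\draw[blue,thick] (5,1) rectangle (10,2);
\draw[blue,thick] (5,3) rectangle (10,4);
\foreach \x in {6,...,9}{\draw[blue,thick] (\x,2)--(\x,3);}
\draw[red,very thick] (2,1)--(0,1)--(0,2) (0,3)--(0,4)
  (0,5)--(0,6) (0,7)--(0,8)--(2,8);
\draw[red,very thick] (11.5,1)--(13,1)--(13,2) (13,3)--(13,4)
  (13,5)--(13,6) (13,7)--(13,8)--(11.5,8);
\foreach \x/\y in {0/2,0/4,0/6,2/1,2/3,2/5,2/7,12/2,12/4,12/6}{
  \path (\x,\y) node[v]{} ++(1,0) node[v]{} ++(0,1) node[v]{} ++(-1,0) node[v]{};}
\foreach \x in {5,...,10}{\node[v] at (\x,2) {}; \node[v] at (\x,3) {};}
\foreach \x in {5,10}{\node[v] at (\x,1) {}; \node[v] at (\x,4) {};}
\foreach \n/\y/\z in {1/1/2,2/3/4,3/5/6,4/7/8}{
  \node[left] at (-0.1,\y) {$x_{\n}$};  \node[left] at (-0.1,\z) {$\neg x_{\n}$};
  \node[right] at (13.1,\y) {$x_{\n}$}; \node[right] at (13.1,\z) {$\neg x_{\n}$};}
\node at (0.5,8.9) {Step 1}; \node at (2.5,8.9) {Step 2};
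\node at (7.5,8.9) {Steps 3 and 4}; \node at (12.5,8.9) {Step 5};
\end{tikzpicture}
\caption{The shape of $G(I)$ for $n=4$. Crossing gadgets are shaded, the clause gadget is blue, and caps are red. The dotted parts contain further crossing gadgets.}
\label{fig:wall}
\end{figure}

On each line that it uses, a gadget has two outgoing edges: an \emph{entering} edge at its leftmost vertex and a \emph{leaving} edge at its rightmost vertex.
An entering edge is either a left cap or the leaving edge of the previous gadget on the same line.

Given a cut $s$ of $G(I)$, the \emph{value} of a vertex $v$ on line $j$ is $(s(v)+j) \bmod 2$.
Choosing a cut is the same as choosing a value for every vertex.
Since rungs and caps join lines of different parities, the cutset is read off the values as follows.

\begin{observation}\label{obs:values}
A horizontal edge is in the cutset if and only if its ends have different values.
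A rung or a cap is in the cutset if and only if its ends have equal values.
\end{observation}

The \emph{input} of a gadget lists the values of its leftmost vertices on the lines it uses, from top to bottom.
Its \emph{output} lists those of its rightmost vertices.
A choice of values on a gadget is \emph{good} if the edges of the gadget that it puts in the cutset form a perfect matching of the gadget.

\subsection{\texorpdfstring{$G(I)$}{G(I)} is a Barnette graph}

\begin{lemma}\label{lem:barnette}
$G(I)$ is cubic, bipartite, planar, and 3-connected.
\end{lemma}
\begin{proof}
Each vertex has one rung, one edge to its left, and one edge to its right, the last two being horizontal edges or caps.
So $G(I)$ is cubic.

Say that the $k$th vertex from the left on line $j$ has \emph{rank} $k$, and color it by the parity of $j+k$.
Horizontal edges are properly colored.
For rungs and caps, we need the ranks of the two ends to have the same parity.
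Every gadget puts an even number of vertices on each line.
Hence both ends of a right cap have even rank, while both ends of a left cap have rank 1.
For the same reason, the ranks of the ends of a rung may be counted within its gadget.
They are then equal, except for $a_6b_6$ and $c_6d_6$, where they are 2 and 6.
So $G(I)$ is bipartite.

Draw the left rungs of Step~1 on a common vertical, and likewise the right rungs of Step~5, as in Figure~\ref{fig:wall}.
Together with the caps and lines $1$ and $2n$, they bound a rectangle $R$, with four caps bending around its corners.
The lines slice $R$ into $2n-1$ strips, and the other rungs cut the strips into rectangular \emph{bricks}.
This is a connected plane drawing whose bounded faces are the bricks.

We claim that the boundaries of any two faces have a connected, possibly empty, intersection.
For two bricks, this holds by convexity.
Steps~1 and~2 put in every strip a rung that is not on the boundary of $R$, so no brick touches two opposite sides of $R$.
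A brick thus meets the boundary of $R$ in nothing, in one of its own sides, or in two consecutive ones.
This proves the claim.

Every edge borders two distinct faces, so the three faces around a vertex are distinct.
Hence two faces cannot share two adjacent edges, and by the claim they share at most one edge.
The dual therefore has no loops and no parallel edges, which means that $G(I)$ is 3-edge-connected.
Being cubic with more than two vertices, it is simple and 3-connected.
\end{proof}

\subsection{Properties of crossing gadgets}

\begin{lemma}\label{lem:crossing}
Let $X$ be a crossing gadget.
\begin{enumerate}
\item[(a)] Suppose that a perfect matching cut $M$ of $G(I)$ contains no entering edge of $X$, and let $(z_1,z_2)$ be the input.
Then $M$ contains no leaving edge of $X$, and the output is $(z_2,z_1)$.
\item[(b)] For all $z_1,z_2$, the choice of values with input $(z_1,z_2)$ and output $(z_2,z_1)$ is good.
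\end{enumerate}
\end{lemma}
\begin{proof}
By Observation~\ref{obs:values}, the cutset meets $X$ in exactly its two rungs when all four values are equal, and only then.
It meets $X$ in exactly its two horizontal edges when the input is $(z,\neg z)$ and the output is $(\neg z,z)$ for some $z$, and only then.
So the values are good if and only if the output is the reversed input.
This gives (b), and (a) follows by Lemma~\ref{lem:square}.
\end{proof}

The gadgets of the first two steps guarantee that the hypothesis of (a) holds at the start.

\begin{lemma}\label{lem:caps}
A perfect matching cut $M$ of $G(I)$ contains no left cap.
\end{lemma}
\begin{proof}
For $1\leqslant i<n$, the entering edges of the gadget $X_{2i}$ of Step~1 are the $i$th and $(i+1)$st left caps.
Suppose that some left cap is in $M$.
Applying Lemma~\ref{lem:square} along this chain of 4-cycles, we find that $M$ contains every outgoing edge of every gadget of Step~1.

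Let $u_1,u_2,u_3$ and $v_1,v_2,v_3$ be the first three vertices of lines 3 and 4, respectively.
The edges $u_1u_2$ and $v_1v_2$ lie in the gadgets $X_2$ and $X_4$ of Step~1, and $u_3v_3$ is a rung of the gadget $X_3$ of Step~2.
The matching $M$ then meets the cycle $u_1u_2u_3v_3v_2v_1$ in exactly three edges, namely $u_1v_1$, $u_2u_3$, and $v_2v_3$.
This contradicts Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Properties of clause gadgets}

Call $(z_1,z_2,z_3,z_4)$ \emph{admissible} if exactly two of $\neg z_1,z_2,z_3,\neg z_4$ are true.
The six admissible tuples are $0000$, $0011$, $0101$, and their complements.

\begin{lemma}\label{lem:clause}
Let $K$ be a clause gadget.
\begin{enumerate}
\item[(a)] Suppose that a perfect matching cut $M$ of $G(I)$ contains no entering edge of $K$, and let $(z_1,z_2,z_3,z_4)$ be the input.
Then $M$ contains no leaving edge of $K$, the input is admissible, and the output is $(z_2,z_1,z_4,z_3)$.
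\item[(b)] Every admissible input $(z_1,z_2,z_3,z_4)$ extends to a good choice of values on $K$ with output $(z_2,z_1,z_4,z_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the following three perfect matchings of $K$:
\begin{align*}
M_1&=\{a_1b_1,\ c_1d_1,\ a_6b_6,\ c_6d_6,\ b_2c_2,\ b_3c_3,\ b_4c_4,\ b_5c_5\},\\
M_2&=\{a_1b_1,\ c_1d_1,\ a_6b_6,\ c_6d_6,\ b_2b_3,\ c_2c_3,\ b_4b_5,\ c_4c_5\},\\
M_3&=\{a_1a_6,\ d_1d_6,\ b_1b_2,\ c_1c_2,\ b_3b_4,\ c_3c_4,\ b_5b_6,\ c_5c_6\}.
\end{align*}
By Observation~\ref{obs:values}, they are the cutsets given by the values below, laid out as in Figure~\ref{fig:gadgets}.
\[
\underbrace{\begin{matrix}
0& & & & &0\\
0&0&0&0&0&0\\
0&0&0&0&0&0\\
0& & & & &0
\end{matrix}}_{M_1}
\qquad\qquad
\underbrace{\begin{matrix}
0& & & & &0\\
0&0&1&1&0&0\\
1&1&0&0&1&1\\
1& & & & &1
\end{matrix}}_{M_2}
\qquad\qquad
\underbrace{\begin{matrix}
0& & & & &1\\
1&0&0&1&1&0\\
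0&1&1&0&0&1\\
1& & & & &0
\end{matrix}}_{M_3}
\]
Since $K$ is connected, each $M_i$ arises from exactly two choices of values: the one shown and its complement.
The inputs (first columns) of these six choices are the six admissible tuples, and each output (last column) is $(z_2,z_1,z_4,z_3)$.
This proves (b).
For (a), it remains to show that $M$ contains some $M_i$, because $M$ then has no other edge touching $K$.

The 4-cycles $Q=b_2b_3c_3c_2$ and $Q'=b_4b_5c_5c_4$ have the outgoing edge $b_3b_4$ in common.
By Lemma~\ref{lem:square}, $M$ contains all or none of
\[ b_1b_2,\quad c_1c_2,\quad b_3b_4,\quad c_3c_4,\quad b_5b_6,\quad c_5c_6. \]

Suppose that it contains all of them.
As no entering edge is in $M$, the vertex $a_1$ can only be matched to $a_6$, and $d_1$ to $d_6$.
Thus $M_3\subseteq M$.

Suppose that it contains none of them.
Then $b_1$ can only be matched to $a_1$, and $c_1$ to $d_1$.
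Each of $Q$ and $Q'$ has two opposite edges in $M$.
By Lemma~\ref{lem:parity} on the cycle $b_3b_4c_4c_3$, we have $b_3c_3\in M$ if and only if $b_4c_4\in M$.
So $M$ contains either the four rungs of $Q$ and $Q'$ or their four horizontal edges.
The path $a_6a_1b_1b_2b_3b_4b_5b_6$ has one edge of $M$ in the former case and three in the latter.
Either way, Lemma~\ref{lem:parity} forces $a_6b_6\in M$.
Symmetrically $c_6d_6\in M$, and thus $M_1\subseteq M$ or $M_2\subseteq M$.
\end{proof}

\subsection{A perfect matching cut yields a satisfying assignment}

Let $\alpha$ be an assignment of $x_1,\dots,x_n$.
We say that a gadget \emph{follows} $\alpha$ if, on each line that it uses, its input and its output are the truth values under $\alpha$ of the labels of that line just before and just after the gadget is placed, respectively.

\begin{lemma}\label{lem:sound}
$I$ is satisfiable whenever $G(I)$ has a perfect matching cut.
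\end{lemma}
\begin{proof}
Fix a cut whose cutset $M$ is a perfect matching.
Let $\alpha(x_i)$ be the value of the leftmost vertex of line $2i-1$.
By Lemma~\ref{lem:caps} and Observation~\ref{obs:values}, the leftmost vertex of line $2i$ has value $\neg\alpha(x_i)$.
So every line starts with the truth value of its initial label.

We show by induction, in the order of placement, that every gadget follows $\alpha$ and has no outgoing edge in $M$.
Consider an entering edge of the next gadget.
If it is a left cap, then it is not in $M$, and the line still has its initial label.
Otherwise it is a horizontal edge leaving an earlier gadget.
By induction it is not in $M$, so its ends have the same value, and the label of the line has not changed since that gadget.
In both cases, the input on this line is the truth value of the current label.
By Lemma~\ref{lem:crossing}(a) or~\ref{lem:clause}(a), no leaving edge is in $M$, and the gadget permutes the values exactly as it permutes the labels.
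This completes the induction.

In particular, the gadget of an extended clause $(x_p,x_q,x_r,x_t)$ has input
\[ \bigl(\neg\alpha(x_p),\ \alpha(x_q),\ \alpha(x_r),\ \neg\alpha(x_t)\bigr). \]
This input is admissible by Lemma~\ref{lem:clause}(a), that is, exactly two of the four variables are true.
Hence $\alpha$ is balanced.
\end{proof}

\subsection{A satisfying assignment yields a perfect matching cut}

\begin{lemma}\label{lem:complete}
$G(I)$ has a perfect matching cut whenever $I$ is satisfiable.
\end{lemma}
\begin{proof}
Let $\alpha$ be a balanced assignment.
The input that $\alpha$ prescribes for each clause gadget is then admissible.
By Lemmas~\ref{lem:crossing}(b) and~\ref{lem:clause}(b), we can choose good values on every gadget so that it follows $\alpha$.
The gadgets partition the vertices, so this defines a cut of $G(I)$, and the edges of its cutset that lie within gadgets form a perfect matching of $G(I)$.

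A horizontal edge between two gadgets has equal values at its ends, since both are the truth value of the same label.
The $i$th left cap has the opposite values $\alpha(x_i)$ and $\neg\alpha(x_i)$ at its ends.
So does the $i$th right cap, as the final labeling is the initial one.
By Observation~\ref{obs:values}, none of these edges is in the cutset, which is therefore a perfect matching.
\end{proof}

Lemmas~\ref{lem:barnette}, \ref{lem:sound}, and~\ref{lem:complete} together prove Theorem~\ref{thm:hard}.

\end{document}
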